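# Identity testing for regular noncommutative circuits of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonzero noncommutative polynomial of degree $D$ does not vanish on matrices of dimension $\lfloor D/2\rfloor+1$. For a composition of $h$ homogeneous polynomial maps of degree $d$, each with $w$ outputs, this bound is about $d^h$. We prove that dimension $\mathrm{poly}(h,w,d)$ suffices, over every field. This gives a randomized polynomial-time black-box identity test for unique-parse-tree circuits of unrestricted degree. For the $+$-regular circuits of Arvind, Joglekar, Mukhopadhyay and Raja, we obtain a quasipolynomial-time test at every depth. The test is polynomial when each product has polynomially many factors. Earlier bounds were exponential in the depth. The results extend to noncommutative rank, and to rational formulas of any inversion height applied to the outputs of such circuits.

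## 1. Introduction

A noncommutative circuit of size $s$ can have degree $2^{\Omega(s)}$ and doubly exponentially many monomials. A central open question is whether such a circuit can be tested for zero by evaluating it on random matrices of dimension $\mathrm{poly}(s)$. The question is also open for circuits with inverse gates [HW, ACDM].

### Previous results

- Dimension $\lfloor D/2\rfloor+1$ suffices for degree $D$ (Amitsur–Levitzki [AL], Bogdanov–Wee [BW]).
- Dimension logarithmic in the number of monomials suffices (Arvind, Joglekar, Mukhopadhyay and Raja [AJMR]). Arvind, Chatterjee, Datta and Mukhopadhyay [ACDM] extended the degree and sparsity bounds to free group algebras.
- To go beyond degree and sparsity, [AJMR] introduced *$+$-regular circuits*. They gave a polynomial-time white-box test at every depth and a black-box test at depth three. They asked for black-box tests at higher depth.
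- Bharadwaj and Raja [BR] obtained dimension $s^{O(\delta^2)}$ for $+$-regular circuits of depth $\delta$. Lakhani and Saxena [LS] obtained dimension $O(\log^{\delta+1}S)$ for homogeneous circuits of size $S$ and constant depth $\delta$. Their result also covers constant-depth $+$-regular circuits.
- For rational formulas, dimension linear in the size suffices (Derksen–Makam [DM]). The recent explicit constructions for formulas and branching programs [OAI, Lu] have dimension polynomial in the size of the formula or program, which is at least the degree. The hitting sets for unique-parse-tree circuits in [ST] also cost at least the degree.

For $+$-regular circuits of depth $s^{\Omega(1)}$, all these black-box bounds are $2^{s^{\Omega(1)}}$. We remove the exponential dependence on depth.

### Results

Fix a field $F$ and a finite set $\mathcal X$ of noncommuting variables. Logarithms are to base 2. *Generic matrices* have algebraically independent entries. An *identity in dimension $n$* is a polynomial that vanishes on generic $n\times n$ matrices.

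For a matrix $M$ over $F\langle\mathcal X\rangle$, let $\operatorname{ncrank}M$ be the maximum over $n$ of $\operatorname{rank}M(A)/n$, where $A$ is a tuple of generic $n\times n$ matrices. This is the rank of $M$ over the free skew field.

A *space* is a nonzero linear subspace of $F\langle\mathcal X\rangle$ whose elements are homogeneous of one positive degree. The product $UU'$ of two spaces is the span of the products $uu'$.

**Definition.** A *$(w,\lambda)$-tower of height $h$* is a sequence of spaces $U_0=\operatorname{span}\mathcal X,U_1,\dots,U_h$ with the following property. For each $i\ge1$ we have $\dim U_i\le w$ and
$$U_i\subseteq V_1V_2\cdots V_T,\qquad V_t\in\{U_0,\dots,U_{i-1}\},$$
where $T$ and the $V_t$ depend on $i$, and the step is of one of two kinds.

- **Short:** $T\le\lambda$.
- **Long:** $T$ is arbitrary, and $U_i$ is spanned by $c$ products $u_{\alpha,1}\cdots u_{\alpha,T}$ with $0\ne u_{\alpha,t}\in V_t$, where $c^{4\log c}\le\lambda$.

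**Theorem 1.** *Consider a $(w,\lambda)$-tower of height $h\ge1$ whose spaces have degree at most $D$, where $D\ge2$. There is*
$$n_0=O(h^5w^8\lambda^3\log D)$$
*such that, for all $n\ge n_0$, every matrix $M$ with at most $w$ rows and entries in $U_h$ has rank $n\cdot\operatorname{ncrank}M$ on generic $n\times n$ matrices. In particular, no nonzero element of $U_h$ is an identity in dimension $n_0$.*

Our circuits have product gates of fan-in two, sum gates of any fan-in, and scalars on the edges. Size is the number of gates.

A circuit is a *unique-parse-tree (UPT) circuit* if all its parse trees have the same shape [LMP]. A homogeneous circuit is *$+$-regular* if its output is a sum gate and its sum gates are partitioned into layers with two properties: the gates in a layer have equal syntactic degree, and every input–output path meets each layer exactly once [AJMR]. A product between consecutive layers may have exponentially many factors.

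**Corollary 2.** *Let $f\neq0$. Then $f$ is not an identity in the following dimensions.*

1. *$O(h^6w^8d^3\log d)$, if $f$ is an output of a composition of $h$ polynomial maps, each homogeneous of degree at most $d$ (where $d\geq2$) and with at most $w$ outputs. The maps are otherwise arbitrary.*
2. *$O(s^{14})$, if $f$ has a UPT circuit of size $s$.*
3. *$O\big(s^{14}\min(t,s^{4\log s})^3\big)$, if $f$ has a $+$-regular circuit of size $s$ whose products between consecutive layers have at most $t$ factors. This is always at most $s^{O(\log s)}$, and it is polynomial when $t\le\mathrm{poly}(s)$.*

Each bound gives a black-box test with one query. Choose the matrix entries at random from a set of $2D$ elements of $F$ or of an extension, where $D$ bounds the degree. By the Schwartz–Zippel lemma, a nonzero $f$ is detected with probability at least $1/2$.

Equivalently, every nonzero identity in dimension $n$ needs UPT circuits of size $n^{\Omega(1)}$, and $+$-regular circuits of size $2^{\Omega(\sqrt{\log n})}$ at every depth. The degree bound gives only $\Omega(\log n)$.

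**Corollary 3.** *In the setting of Theorem 1, let $r$ be a rational formula of size $m$ whose leaves are scalars and elements of $U_h$. If $r$ is defined and nonzero at some matrix tuple, then it is defined and invertible on generic matrices of dimension $\mathrm{poly}(m,h,w,\lambda,\log D)$.*

**Scope.** We do not settle the problem for general circuits, or the conjecture of [BW] that matrix identities need exponential-size branching programs. For constant-depth $+$-regular circuits with very long products, the polynomial bounds of [BR, LS] remain better than our quasipolynomial one.

### Method

We compare a small evaluation with a very large one through *hybrids*. The $p$-th hybrid evaluates the first $p$ letters of each word in the large matrices and the remaining letters in the small ones. A position is a *jump* if its hybrid is linearly independent of the earlier hybrids. A space of dimension $w$ has at most $w$ jumps, whatever its degree.

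The main lemma (Lemma 6) says that if the jumps stay in a fixed small set over a range of dimensions, then an **additive** increase in dimension makes ranks correct. We apply this lemma to the matrix of hybrids itself. That confines the jumps of the next space in the tower to at most $w$ fixed positions, so the losses add from step to step.

Several ingredients have known sources. Rounding ranks with division algebras goes back to Amitsur [Am] and is used in [IQS, DM]. The comparison of consecutive dimensions is inspired by [DM]. Step 4 of Lemma 6 is a version of the lemma on locally linearly dependent operators (see [BŠ]).

## 2. Generic matrices

Generic ranks do not change under field extension, so we assume that $F$ is infinite. The following fact is due to Amitsur for one tensor factor. For several factors in characteristic zero, see [KVV, §2].

**Lemma 4.** *On each factor of $F^{n_1}\otimes\cdots\otimes F^{n_r}$ take finitely many generic matrices, with all entries algebraically independent. Let $\Omega$ be the field generated by the entries. These operators generate a division subring of $\mathrm{Mat}_{n_1\cdots n_r}(\Omega)$. The ordinary rank of a matrix over this ring is $n_1\cdots n_r$ times its rank over the ring.*

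*Proof.* For each $j$, let $\sigma_j$ cyclically permute indeterminates $y_j=(y_{j,1},\dots,y_{j,n_j})$. Let $S_j$ be the cyclic shift matrix with one of its ones replaced by an indeterminate $\theta_j$. Let $C_j$ be the algebra generated by $S_j$ and the matrices $\operatorname{diag}(g,\sigma_jg,\dots,\sigma_j^{n_j-1}g)$ for $g\in F[y_j]$.

The algebra $C_1\otimes\cdots\otimes C_r$ is an iterated skew polynomial ring, hence a domain. It is a finite module over a subring of scalar matrices. Both properties persist after adjoining central indeterminates. Inverting the nonzero scalars therefore gives a division ring.

Each $C_j$ contains a basis of the full matrix algebra over $F(y_j,\theta_j)$. Linear combinations of this basis with fresh indeterminate coefficients are generic matrices, and they lie in the division ring. This proves the first assertion. The second follows by Gaussian elimination. ∎

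Factors of size one allow us to adjoin central indeterminates. Ranks and dimensions of kernels do not change when a division ring is enlarged. We use the same symbol for a kernel and its extension to a larger division ring.

For a matrix $M$ with $m$ rows, the normalized generic rank $\rho_k$ in dimension $k$ is an integer between $0$ and $m$, by Lemma 4. Bordering the matrices with zeros gives $(k+1)\rho_{k+1}\ge k\rho_k$. Hence
$$\rho_{k+1}\ge\rho_k\qquad(k\ge m).\tag{1}$$
The same argument applies to the periodic evaluations defined next.

## 3. Hybrids and jumps

We allow the matrix substituted for a variable to depend on its position. For a family $A=(A_{x,p})$ and a word $v=v_1\cdots v_d$, put
$$v_{(a,b]}(A)=A_{v_{a+1},a+1}\cdots A_{v_b,b}.$$
For $f=\sum_v f_v v$ homogeneous of degree $d$, put $f(A)=\sum_v f_v\,v_{(0,d]}(A)$. A factor in a product is always evaluated at the positions it occupies.

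Fix positive integers $N$ and $\ell$. We use the following mutually independent families.

- $Z$ and $Z'$ consist of generic $N\times N$ matrices, one for each pair $(x,p)$.
- $X^{(k)}$ consists of generic $k\times k$ matrices, one for each pair $(x,\,p\bmod\ell)$.

The number $N$ will be huge and appears only in the analysis. If $f\ne0$ then $f(Z)\neq0$, because distinct words give distinct monomials when $Z_{x,p}$ is specialized to $z_{x,p}I$.

Let $A$ be $X^{(k)}$ or $Z'$. Let $\Delta$ be the division ring generated by the $Z_{x,p}^{\mathsf T}\otimes I$ and the $I\otimes A_{x,p}$. For $0\le p\le d$, define the *hybrid*
$$H_p(f)=\sum_v f_v\;v_{(0,p]}(Z)^{\mathsf T}\otimes v_{(p,d]}(A)\ \in\Delta .$$

Let $U$ be a space of degree $d$. A position $p\in\{1,\dots,d\}$ is a *jump* of $U$ unless there are $\mu_q\in\Delta$ such that
$$H_p(u)=\sum_{q<p}\mu_qH_q(u)\qquad\text{for all }u\in U.\tag{2}$$
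Write $J_k(U)$ for the set of jumps when $A=X^{(k)}$, and $J_\infty(U)$ when $A=Z'$. Shifting all positions by a constant only renames indeterminates, so it does not affect these sets.

Given a spanning family $(u_\beta)$ of $U$, the jumps are the positions at which the left span of the rows $(H_p(u_\beta))_\beta$ grows. If $H_0$ is nonzero on $U$, there are therefore at most $\dim U-1$ jumps.

**Lemma 5.** *If $U'\subseteq U$, then $J_k(U')\subseteq J_k(U)$. For any spaces $U,U'$ with $\deg U=d$,*
$$J_k(UU')\subseteq J_k(U)\cup\big(d+J_k(U')\big).$$

*Proof.* The first claim is immediate. For the second, we have
$$H_p(uu')=\begin{cases}H_p(u)\,\big(I\otimes u'(A)\big),&p\le d,\\ H_{p-d}(u')\,\big(u(Z)^{\mathsf T}\otimes I\big),&p\ge d,\end{cases}\tag{3}$$
with $u'$ evaluated at the positions after $d$. Multiplication on the right preserves relations of the form (2). ∎

## 4. The rank lemma

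Let $\mathcal Y$ be the unital $F$-algebra generated by further generic $N\times N$ matrices, independent of all the others. Let $U$ be a space of degree $d$, and let $M$ be an $m\times g$ matrix with entries in $\mathcal Y\otimes U$. By Lemma 4, the numbers
$$\rho_k=\frac{\operatorname{rank}M(X^{(k)})}{Nk},\qquad \rho_Z=\frac{\operatorname{rank}M(Z)}{N^2}$$
are integers. If $M$ has entries in $U$, they are the usual normalized ranks.

**Lemma 6.** *Let $J\subseteq\{1,\dots,d\}$ have distinct residues modulo $\ell$. Let $k_0>m^2$ and $k_1=k_0+m(m|J|+1)$. If $J_k(U)\subseteq J$ for all $k_0\le k\le k_1$, then $\rho_k\ge\rho_Z$ for all $k\ge k_1$.*

The bound does not involve $d$, $N$, $g$ or $\dim U$.

*Proof.* Fix $k\in[k_0,k_1]$ and put $X=X^{(k)}$. Let $E$ be the division ring of $N^2\times N^2$ matrices generated by $\mathcal Y\otimes I$, the $I\otimes Z_{x,p}$, and the entries of $X$ as central scalars. Write $M=\sum_vM_v\,v$, and define $mk\times gk$ matrices over $E$ by
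$$G_p=\sum_v M_v\,v_{(0,p]}(Z)\otimes v_{(p,d]}(X),$$
$$G_{p,x}=\sum_{v:\,v_p=x}M_v\,v_{(0,p-1]}(Z)\otimes v_{(p,d]}(X).$$
For the rest of the proof, ranks are taken over division rings. Thus $G_0=M(X)$ has rank $\rho_kk$. Also $G_d=M(Z)\otimes I_k$, and $M(Z)$ has rank $\rho_Z$.

Let the columns of $\Phi$ be a basis of the right kernel $\mathcal N$ of $G_0$, found by Gaussian elimination. The entries of $\Phi$ have the form $y\otimes I$. They therefore commute with every matrix acting on the $Z$ tensor factor.

For a row vector $c\in E^m$, abbreviate $(c\otimes I_k)G$ to $cG$. Then
$$cG_p\Phi=\sum_x(cG_{p,x}\Phi)\,Z_{x,p}.\tag{4}$$
Define a chain of left subspaces $E^m=R_0(k)\supseteq\dots\supseteq R_d(k)$ by
$$R_p(k)=\{c:\ cG_q\Phi=0\text{ for all }q\le p\}.$$

**Step 1: if $p\notin J$, then $R_p(k)=R_{p-1}(k)$.**

In (2), write $\mu_q=\sum_\nu a_{q\nu}^{\mathsf T}\otimes b_{q\nu}$. Undoing the transpose in the first factor gives an identity of ordinary matrices
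$$G_p=\sum_{q<p}\sum_\nu b_{q\nu}\,G_q\,a_{q\nu}.$$
Here $a_{q\nu}$ acts on the $Z$ factor and $b_{q\nu}$ acts on the $k$-dimensional factor. The former commutes with $\Phi$ and the latter with $c$. Hence
$$cG_p\Phi=\sum_{q<p}\sum_\nu b_{q\nu}\,(cG_q\Phi)\,a_{q\nu},$$
which vanishes for $c\in R_{p-1}(k)$.

**Step 2: if $G$ is one of the $G_p$ or $G_{p,x}$ and $cG\Phi$ has rank at most $m$, then $cG\Phi=0$.** Here $c$ may involve additional central indeterminates.

Take fresh generic $k\times k$ matrices $T_1,T_2,\dots$, acting as $I_m\otimes T_i$, and adjoin their entries. Put
$$C_j=[\,T_1G\Phi\mid\cdots\mid T_jG\Phi\,].$$
Stacking $[\,T_1G\mid\cdots\mid T_jG\,]$ on top of $\operatorname{diag}(G_0,\dots,G_0)$ gives a matrix of rank $\operatorname{rank}C_j+j\rho_kk$. By Lemma 4 with three tensor factors, this rank is divisible by $k$. So is $\operatorname{rank}C_j$.

Since $0\le\operatorname{rank}C_j\le mk$, some $j\in\{0,\dots,m\}$ has $\operatorname{rank}C_{j+1}=\operatorname{rank}C_j$. The left kernel of $C_j$ then annihilates $T_{j+1}G\Phi$, and it has a basis not involving $T_{j+1}$.

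Write a vector of this basis as $\sum_{a=1}^k u_a\otimes e_a$, where the $e_a$ are the standard row vectors. Comparing coefficients of the entries of $T_{j+1}$ gives $u_aG\Phi=0$ for every $a$. The same then holds for every vector in the left kernel.

Suppose $cG\Phi\ne0$. Then no nontrivial left combination of the rows $c\otimes e_a$ lies in this kernel, so $cC_j$ has rank $k$. But $cC_j=[\,T_1\,cG\Phi\mid\cdots\mid T_j\,cG\Phi\,]$. Therefore $\operatorname{rank}(cG\Phi)\ge k/m>m$.

**Step 3: if $k<k_1$ and $\rho_{k+1}=\rho_k=\rho$, then $\dim R_p(k+1)\le\dim R_p(k)$ for all $p$.**

Realize $X^{(k+1)}$ as
$$X^+_{x,p}=\begin{pmatrix}X_{x,p}&\varepsilon\,\eta_{x,p}\\ \xi_{x,p}&\varepsilon\,\theta_{x,p}\end{pmatrix}.$$
The rows $\xi_{x,p}$, columns $\eta_{x,p}$ and scalars $\theta_{x,p}$ consist of fresh indeterminates indexed by $(x,\,p\bmod\ell)$. Adjoin them to $E$ to obtain $E'$, and work over the Laurent series division ring $E'((\varepsilon))$.

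For a left or right subspace of $E'((\varepsilon))^j$, its *limit* is the set of constant terms of its vectors that have no negative powers of $\varepsilon$. The limit is an $E'$-subspace of the same dimension. To see this, row-reduce a basis, always pivoting on an entry of least valuation.

Let $\mathcal N^+$ be the limit of the right kernel of $M(X^+)$, and let $R_p^+$ be the limit of $R_p(k+1)$. Write elements of $\mathcal N^+$ as $(\varphi,\omega)\in E'^{\,gk}\oplus E'^{\,g}$. At $\varepsilon=0$, a nonempty product of the matrices $X^+$ has the form
$$\begin{pmatrix}X_1X_2\cdots X_t&0\\ \xi_1X_2\cdots X_t&0\end{pmatrix}.$$
It follows that $\mathcal N^+\subseteq\mathcal N\oplus E'^{\,g}$. The codimension of this inclusion is
$$(g-\rho)k+g-(g-\rho)(k+1)=\rho.\tag{5}$$

Let $c\in R_p^+$, $q\le p$ and $(\varphi,\omega)\in\mathcal N^+$. Reduce the equations defining $R_p(k+1)$ modulo $\varepsilon$. Their first $k$ rows give
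$$cG_q\varphi=0.\tag{6}$$
Their last row gives
$$\sum_x\xi_{x,q+1}\,cG_{q+1,x}\,\varphi=0\quad\text{if }q<d,\qquad\quad cM(Z)\,\omega=0\quad\text{if }q=d.\tag{7}$$

By (5), the projection of $\mathcal N^+$ to $\mathcal N$ has codimension at most $\rho\le m$. So (6) shows that $cG_q\Phi$ has rank at most $m$, and Step 2 shows that it is zero. Hence $R_p^+\subseteq R_p(k)$.

**Step 4: if equality holds in Step 3 for every $p\in J$, then $\rho_Z\le\rho$.**

By Step 1, we have $R_p^+=R_p(k)$ for all $p$. Call this space $R_p$. It is defined over $E$.

For each $p\in J$, choose vectors over $E$ that form a basis of $R_{p-1}$ modulo $R_p$. List all the chosen vectors as $c_1,\dots,c_r$, where $c_a$ belongs to position $p(a)$. Thus $r=m-\dim R_d$. Let $r'$ be the dimension of $R_d\,M(Z)$. Then $\rho_Z\le r+r'$.

By (7), the following linear forms on $\mathcal N\oplus E'^{\,g}$ vanish on $\mathcal N^+$.

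- There are $r'$ independent forms in $\omega$.
- There are $r$ forms in $\varphi$, given in the basis $\Phi$ by the rows
$$b_a=\sum_x\xi_{x,p(a)}\,c_aG_{p(a),x}\Phi .$$

We claim that the $b_a$ are left linearly independent over $E'$. Given this, (5) yields $r+r'\le\rho$, as required.

Suppose that $\sum_a\gamma_ab_a=0$ is a nontrivial relation. Choose $p\in J$ such that
$$c=\sum_{a:\,p(a)=p}\gamma_ac_a$$
has a nonzero coefficient. Then $c\in R_{p-1}\setminus R_p$.

Differentiate the relation with respect to the $i$-th entry of $\xi_{x,p}$. This derivation $\partial$ preserves $E'$ and vanishes on $E$. Since $J$ has distinct residues modulo $\ell$, that entry occurs in $b_a$ only when $p(a)=p$. We obtain
$$\text{row }i\text{ of }cG_{p,x}\Phi\;=\;-\sum_a(\partial\gamma_a)\,b_a .$$
So $cG_{p,x}\Phi$ has rank at most $r\le m$. By Step 2 it is zero for every $x$. By (4), $c\in R_p$, which is a contradiction.

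**Step 5: counting.**

Put $\Psi(k)=\sum_{p\in J}\dim R_p(k)$, an integer between $0$ and $m|J|$. Suppose that $\rho_{k_1}<\rho_Z$. By (1), $\rho_k$ is nondecreasing on $[k_0,k_1]$, and it takes values in $\{0,\dots,m-1\}$ there. So it is constant on some $m|J|+2$ consecutive integers.

By Steps 3 and 4, $\Psi$ strictly decreases along these integers. This is impossible. Hence $\rho_{k_1}\ge\rho_Z$, and (1) gives the claim for all larger $k$. ∎

## 5. Long products

The next lemma bounds the possible jumps of a few aligned products, independently of their length. It is needed only for long steps.

**Lemma 7.** *Let $V_1,\dots,V_T$ be spaces, and put $o_t=\sum_{j<t}\deg V_j$. Let $U$ be spanned by $c$ products $W_\alpha=u_{\alpha,1}\cdots u_{\alpha,T}$ with $0\neq u_{\alpha,t}\in V_t$. There is a set $S\subseteq\{1,\dots,T\}$ with $|S|<c^{4\log c}$, depending only on the $u_{\alpha,t}$, such that*
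$$J_k(U)\subseteq\bigcup_{t\in S}\big(o_t+J_k(V_t)\big)$$
*whenever all $u_{\alpha,t}(X^{(k)})$ are nonzero.*

*Proof.* We construct by induction a bound $\beta(c)$ on $|S|$ that is valid for at most $c$ products. By hypothesis $H_0(W_\alpha)\ne0$, so $U$ has at most $c-1$ jumps. In particular, we may take $\beta(1)=0$. Now let $c\ge2$.

**Windows.** Read the factors from left to right. Let $P_\alpha$ be the product of the factors $u_{\alpha,t}$ read so far in the current window, starting from $P_\alpha=1$. Call $\alpha$ *isolated* if $P_\alpha$ is not in the span of the other $P_{\alpha'}$. End the window as soon as some index is isolated, and start a new one.

Let $\operatorname{Rel}(P)\subseteq F^c$ be the space of linear relations among the $P_\alpha$, and let $u_\alpha\in V_t$ be the next factors. Choose a linear functional $\psi$ on $V_t$ with all $\psi(u_\alpha)\neq0$. The map
$$(\gamma_\alpha)\mapsto(\gamma_\alpha\psi(u_\alpha))$$
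embeds $\operatorname{Rel}(Pu)$ in $\operatorname{Rel}(P)$ and preserves supports. *Mark* $t$ if this map is not onto.

A window has at most $c-1$ marked factors. They leave at most $c$ maximal runs of unmarked factors, which we call *stretches*.

**Each stretch involves at most $\lfloor c/2\rfloor$ products, up to scalars.** Along a stretch the supports of the relations do not change, and no index is isolated. So each $\alpha$ lies in a minimal nonempty support $C$. This set stays minimal throughout the stretch, and $|C|\ge2$.

At any factor of the stretch, take a relation $\sum_{\alpha\in C}\gamma_\alpha P_\alpha u_\alpha=0$ with support $C$. For every functional $\psi'$, the vector $(\gamma_\alpha\psi'(u_\alpha))$ is a relation among the $P_\alpha$ supported in $C$. By minimality, it is proportional to $(\gamma_\alpha\psi(u_\alpha))$.

Hence the $u_\alpha$ with $\alpha\in C$ are proportional, and so are their products over the stretch. Every proportionality class of stretch products thus has at least two members, which proves the claim.

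Put into $S$ the marked factors of a window and the sets obtained inductively for its stretches. By Lemma 5, these cover the jumps of $U$ inside the window. They number at most $c\,(\beta(\lfloor c/2\rfloor)+1)$.

**After $c^2$ windows, one product can be dropped.** If the products end before $c^2$ windows are complete, we are done. Otherwise, some index $\alpha$ is isolated at the end of at least $c$ of the first $c^2$ windows. The choice of $\alpha$ does not depend on $k$, $\ell$ or $N$. Put
$$\mathcal K_p=\Big\{y\in\Delta^c:\ \sum_{j}H_q(W_j)\,y_j=0\text{ for all }q\le p\Big\}.$$
A position $p$ is a jump exactly when $\mathcal K_p\ne\mathcal K_{p-1}$.

There are at most $c-1$ jumps, so one of these $c$ windows contains none. Let it occupy positions $(b,b']$, and write $W_j=L_jP_jQ_j$, where $P_j$ is the part in the window. The space $\mathcal K_{b'}=\mathcal K_b$ has a basis not involving the matrices $Z_{x,p}$ with $p>b$. For $y$ in this basis,
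$$0=\sum_jH_{b'}(W_j)\,y_j=\sum_j\big(P_j(Z)^{\mathsf T}\otimes I\big)\big(L_j(Z)^{\mathsf T}\otimes Q_j(X^{(k)})\big)\,y_j .$$

Specialize the matrices $Z_{x,p}$ in the window to scalar indeterminates. The resulting polynomials have the same linear relations as the $P_j$. Since $\alpha$ is isolated, we get $\big(L_\alpha(Z)^{\mathsf T}\otimes Q_\alpha(X^{(k)})\big)y_\alpha=0$, and hence $y_\alpha=0$.

Let $e$ be the last position of the first $c^2$ windows. Let $U'$ be the span of the suffixes after position $e$ of the $W_j$ with $j\ne\alpha$. Suppose that $p>e$ and $p-e\notin J_k(U')$. By (3), there is a relation
$$H_p(W_j)=\sum_{e\le q<p}\mu_qH_q(W_j)\qquad(j\ne\alpha).$$
Every $y\in\mathcal K_{p-1}$ has $y_\alpha=0$, so $\mathcal K_p=\mathcal K_{p-1}$. The remaining jumps are therefore covered by the set obtained inductively for these $c-1$ suffixes.

We may thus take
$$\beta(c)=\beta(c-1)+c^3\big(\beta(\lfloor c/2\rfloor)+1\big).$$
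Summing gives $\beta(c)+1\le c^4\big(\beta(\lfloor c/2\rfloor)+1\big)$. Hence $\beta(c)+1\le c^{4\log c}$. ∎

## 6. Proof of Theorem 1

We may assume that $\lambda$ is an integer. Put
$$L=2hw^2\lambda,\qquad \kappa_i=w^2+1+i\,w(wL+1),\qquad K=\kappa_h .$$
Choose $N$ divisible by $K!$ and by a dimension in which $\operatorname{ncrank}M$ is attained. Let $Q_0=\{1\}$, and let $Q_i=J_\infty(U_i)$ for $i\ge1$. Then $|Q_i|\le w-1$ for $i\geq1$.

We first construct sets of positions that do not depend on $\ell$ or $k$. We choose $\ell$ afterwards.

### Pieces

Consider step $j$ of the tower and an interval $I$ of its factors. Define a *piece* $P_j(I)$ as follows.

- For a short step, $P_j(I)=\prod_{t\in I}V_t$.
- For a long step, $P_j(I)$ is the span of the products $\prod_{t\in I}u_{\alpha,t}$.

The piece for the full interval contains $U_j$.

By Lemma 5 or Lemma 7, each piece has a fixed set of at most $\lambda w$ positions that contains its jumps in dimension $k$, provided that every $\tau<j$ satisfies
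$$J_k(U_\tau)\subseteq Q_\tau,\qquad\text{and}\qquad u(X^{(k)})\ne0\ \text{ for all }0\ne u\in U_\tau.\tag{$*_\tau$}$$

For each $i\ge1$ we now find a product of pieces $B_i\supseteq U_i$ in which every $p\in Q_i$ is the endpoint of a piece. Start with the full piece of step $i$. Suppose that $p$ is interior to a current piece $P_j(I)$.

- If $p$ is a boundary between two factors, split $I$ there.
- Otherwise $p$ is interior to a factor $V_t=U_\tau$ with $1\le\tau<j$. Replace the piece by the part before $t$, the full piece of step $\tau$, and the part after $t$, omitting empty parts. Then continue in the middle piece.

Each position needs at most $h$ replacements, and each replacement adds at most two pieces. So $B_i$ is a product of at most $2hw$ pieces.

By Lemma 5, there is a set $\Gamma_i$ of at most $L$ positions, independent of $k$ and $\ell$, such that
$$(*_\tau)\text{ for all }\tau<i\quad\Longrightarrow\quad J_k(B_i)\subseteq\Gamma_i.\tag{8}$$

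### The period

Let $\Pi$ be the product of all positive differences between two elements of the same set $\Gamma_i$. Then $\Pi\le D^{hL^2}$. Since $\operatorname{lcm}(1,\dots,j)\ge2^{j-1}$, some
$$\ell\le hL^2\log D+2$$
does not divide $\Pi$. Fix this $\ell$. Every $\Gamma_i$ then has distinct residues modulo $\ell$.

### The induction

We prove $(*_i)$ for all $k$ with $\kappa_i\le k\le K$. It is clear for $i=0$.

Let $i\ge1$. By induction and (8), $J_k(B_i)\subseteq\Gamma_i$ for $\kappa_{i-1}\le k\le K$. Lemma 6 now gives, for every matrix with at most $w$ rows and entries in $\mathcal Y\otimes B_i$,
$$\rho_k\ge\rho_Z\qquad(k\ge\kappa_i).\tag{9}$$
Applied to a $1\times1$ matrix with a nonzero entry $u\in U_i$, this shows that $u(X^{(k)})\neq0$.

It remains to control the jumps of $U_i$. Let $(u_\beta)$ be a basis of $U_i$. Let $Y$ be a fresh family of the same kind as $Z$, and let $\mathcal Y$ be generated by the $Y_{x,p}^{\mathsf T}$.

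For $p\in\{0\}\cup Q_i$, factor $B_i=B'B''$ at position $p$, where an empty product is $F$. Choose $0\ne\pi_p\in B'$. Write $u_\beta=\sum_\nu a_\nu b_\nu$ with $a_\nu\in B'$ and $b_\nu\in B''$, and set
$$\widetilde M_{p,\beta}=\sum_\nu a_\nu(Y)^{\mathsf T}\otimes\pi_p\,b_\nu\ \in\ \mathcal Y\otimes B_i .$$
The matrix $\widetilde M$ has at most $w$ rows. For $A=X^{(k)}$ or $A=Z$,
$$\widetilde M_{p,\beta}(A)=\big(I\otimes\pi_p(A)\big)\,H_p^{Y,A}(u_\beta),\tag{10}$$
where $H^{Y,A}_p$ is the hybrid with $Y$ on the prefix and $A$ on the suffix.

The pair $(Y,Z)$ is a copy of $(Z,Z')$. By the definition of $Q_i$, its hybrid rows at the positions in $\{0\}\cup Q_i$ are independent. Each $\pi_p(Z)$ is invertible by Lemma 4. So $\widetilde M(Z)$ has full row rank.

By (9), $\widetilde M(X^{(k)})$ has full row rank too. By (10), the hybrid rows at $\{0\}\cup Q_i$ are independent in dimension $k$.

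Let $r_k(p)$ and $r_\infty(p)$ be the ranks over $\Delta$ of the hybrid rows $0,\dots,p$, for $A=X^{(k)}$ and $A=Z'$ respectively. We have shown that
$$r_k(p)\ge1+|Q_i\cap[1,p]|=r_\infty(p).$$
Conversely, $k$ divides $N$, so we may specialize $Z'_{x,p}$ to $X^{(k)}_{x,p}\otimes I_{N/k}$. This gives $r_k(p)\le r_\infty(p)$. Hence $J_k(U_i)=Q_i$, which completes the induction.

### Removing the dependence on position

Apply (9) with $i=h$ to the given matrix $M$. Specializing $Z_{x,p}$ to be independent of $p$ shows that $\rho_Z\ge\operatorname{ncrank}M$. Therefore $\rho_K\ge\operatorname{ncrank}M$.

Let $A_x$ be the block matrix indexed by $\mathbb Z/\ell$ whose $(p-1,p)$ block is $X^{(K)}_{x,p}$ and whose other blocks are zero. The entries of $M$ are homogeneous of one degree. So, up to permuting rows and columns, $M(A)$ is the direct sum of the $\ell$ shifts of $M(X^{(K)})$. Its rank is $\ell K\rho_K$.

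Thus the normalized generic rank of $M$ in dimension $\ell K$ equals $\operatorname{ncrank}M$. By (1), the same holds in every larger dimension. Finally,
$$\ell K=O(h^3w^4\lambda^2\log D)\cdot O(h^2w^4\lambda)=O(h^5w^8\lambda^3\log D).\qquad∎$$

## 7. Proofs of the corollaries

### Corollary 2

In each case we discard zero spaces, zero products and unused gates.

**(1)** Let $U_i$ be the span of the outputs after $i$ maps. All steps are short with $\lambda=d$, and $\log D\le h\log d$.

**(2)** All parse trees of a given gate have the same shape. Otherwise, placing two different shapes in the same context would give two shapes at the output.

For a shape $\sigma=(\sigma_1,\sigma_2)$, let $U_\sigma$ be the span of the gates of that shape, and use $U_0$ for the leaf shape. Then $U_\sigma\subseteq U_{\sigma_1}U_{\sigma_2}$. Ordered by degree, these spaces form a tower with $h,w\le s$, $\lambda=2$ and $D\le2^s$.

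**(3)** Let $1=d_0<d_1<\cdots$ be the distinct degrees of inputs and sum layers. For $i\geq1$, let $U_i$ be the span of the product gates of degree $d_i$. It contains every gate of that degree.

Unfold such a product gate until sum gates or inputs are reached. Each resulting factor has degree $d_j$ for some $j<i$. Every path meets every layer and degrees never decrease along a path, so $j=i-1$.

Hence $U_i$ is spanned by at most $s$ products of $d_i/d_{i-1}\le t$ elements of $U_{i-1}$. We may regard the step as short with $\lambda=t$, or as long with $\lambda=s^{4\log s}$. Again $h,w\le s$ and $D\le2^s$. ∎

### Corollary 3

We first extend the rank statement to an $m\times m$ matrix $M=M_0+M_1$, where $M_0$ is constant and $M_1$ has entries in $U_h$. Let $\rho(n)$ be its normalized rank on a generic tuple $A$ of dimension $n$. By homogeneity, the pencil $M_0+zM_1(A)$ has rank $n\rho(n)$ over the field of rational functions in $z$.

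Put $q=m+1$. Let $M^{[q]}$ be the $q\times(q+1)$ block matrix with $M_0$ on the diagonal and $M_1$ just above it. Let $\rho^{[q]}(n)$ be its normalized generic rank.

The left kernel of $M^{[q]}(A)$ consists of the polynomial left kernel vectors of the pencil that have degree less than $q$ in $z$. By Kronecker's normal form [G, Ch. XII], its dimension is $\sum_j\max(0,q-\eta_j)$. Here the $\eta_j$ are the $mn-n\rho(n)$ left minimal indices of the pencil, and $\sum_j\eta_j\le mn$. It follows that
$$q\rho(n)\le\rho^{[q]}(n)\le q\rho(n)+m,\qquad\text{so}\qquad\rho(n)=\lfloor\rho^{[q]}(n)/q\rfloor .$$

Fix $0\neq u\in U_h$, and number the blocks from zero. Multiply block row $j$ of $M^{[q]}$ on the left by $u^j$, and block column $j$ on the right by $u^{q-j}$. The entries now lie in a subspace of $U_h^{\,q}$ of dimension at most $qw$. Add this subspace to the tower as a short step, increasing $w$ to $q\max(w,m)$ and $\lambda$ to $\max(\lambda,q)$.

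By Theorem 1 and Lemma 4, for all $n$ beyond a polynomial bound, $u(A)$ is invertible and $\rho^{[q]}(n)$ is constant. So $\rho(n)$ is constant in that range, and it equals $\operatorname{ncrank}M$.

Now suppose that $r$ is defined and nonzero somewhere. By Lemma 4, $r^{-1}$ is defined on generic matrices of that dimension. Hrubeš and Wigderson [HW, Proposition 7.1] associate with each subformula of a formula of size $O(m)$ an affine linear matrix of size $O(m)$ in its leaves. The formula is defined at a matrix tuple exactly when all these matrices are invertible there.

For $r^{-1}$, these matrices have the form $M_0+M_1$ above, and they have full noncommutative rank. They are therefore all invertible on generic matrices of polynomial dimension. ∎
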